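\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\ot}{\otimes}
\newcommand{\p}{\partial}
\newcommand{\pw}[1]{^{\langle #1\rangle}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Schatten $p$-Harmonic Maps on Surfaces]{Rank Interfaces and the $C^{1,\alpha}$ Regularity of Schatten $p$-Harmonic Maps on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

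\begin{abstract}
Daskalopoulos and Uhlenbeck construct best Lipschitz maps of surfaces as limits of minimizers of $\int(\si_1^p+\si_2^p)$, where $\si_1,\si_2$ are the singular values of the gradient. They left open, even for $p=4$, whether these minimizers are $C^{1,\alpha}$. We prove that they are, for every $p>2$ and every Riemannian target. The obstacle is the loss of ellipticity on the \emph{interfaces} where the rank of the gradient drops from two to one. Adapting an idea of Katzourakis, we split the system into a tangential and a normal part and renormalize the weaker one. The tangential part is a uniformly elliptic Beltrami equation for the direction of maximal stretch. The normal part is studied on thin ellipses aligned with that direction. A folded map into the hyperbolic plane shows that $\alpha$ cannot exceed $1/(p-1)$.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

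Let $M$ be a Riemannian surface, $X$ a Riemannian manifold and $p>2$. This paper concerns the regularity of \emph{Schatten $p$-harmonic maps} $u:M\to X$, the local minimizers of
\begin{equation}\label{J}
J_p(u)\,:=\,\int_M F(Du),\qquad F(P)\,:=\,\si_1(P)^p+\si_2(P)^p .
\end{equation}
Here $\si_1\geq\si_2\geq0$ are the singular values. For a matrix $P\in\R^N\ot\R^2$ and $s>0$, let $P\pw{s}$ have the singular vectors of $P$ and the singular values $\si_i^s$. For a map $u:\Om\subseteq\R^2\to\R^N$ we put
\[
S\,:=\,Du\pw{p-1},\qquad V\,:=\,Du\pw{p/2}.
\]
Then $F(Du)=|V|^2$, and the Euler--Lagrange system is
\begin{equation}\label{EL}
\Div S\,=\,0 .
\end{equation}

The interest in \eqref{J} comes from $L^\infty$ variational problems. As $p\to\infty$, ordinary $p$-harmonic maps minimize the supremum of the Euclidean norm of $Du$. This is not the Lipschitz constant when the target has dimension at least two (Sheffield--Smart \cite{SS}, Katzourakis \cite{K}). Daskalopoulos and Uhlenbeck \cite{DU} introduced $J_p$ because its minimizers do converge to best Lipschitz maps, and they based on it an analytic approach to Thurston's theory of stretch maps \cite{T}.

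The regularity of these minimizers has remained an obstacle. For hyperbolic targets, it is shown in \cite{DU} that $V\in W^{1,2}_{loc}$, and hence that $Du\in L^s_{loc}$ for all finite $s$. In the introduction of that paper the authors say that $C^{1,\alpha}$ regularity is to be expected in two dimensions, but that they could not prove it even for $p=4$. To our knowledge, local boundedness of $Du$ was not known either.

The classical methods do not apply. Uhlenbeck's theorem \cite{U} requires an integrand which is a function of $|Du|$. The planar theory of Morrey and the hole filling of Widman \cite{W} require the eigenvalues of $F_{PP}$ to be comparable, and this fails at every matrix of rank one. The closest results we know concern the \emph{scalar} orthotropic equations in the plane. For these, Bousquet--Brasco \cite{BB} and Lindqvist--Ricciotti \cite{LR} proved $C^1$ regularity by means of maximum principles for the derivatives, which we do not have for \eqref{EL}.

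We prove that \emph{every Schatten $p$-harmonic map on a surface is $C^{1,\alpha}$} (Theorem \ref{thM}). For solutions of \eqref{EL} we obtain the estimate
\begin{equation}\label{main}
\sup_{B_{r/2}}|Du|\,+\,r^\alpha[Du]_{C^{0,\alpha}(B_{r/2})}\ \leq\ C\Big(\fint_{B_r}|Du|^p\Big)^{1/p}.
\end{equation}

The guiding idea comes from \cite{K}. There the Euler--Lagrange system of an $L^p$ functional is separated into a tangential and a normal part, which have different orders of magnitude. The smaller part is renormalized instead of being dropped, and the interfaces where the rank of $Du$ jumps appear as the places where the structure changes. We make the same separation at fixed $p$, with $\si_2$ as the small parameter. To see what to expect, write $u=(x+U,Y)$ near a matrix of rank one. Formally, the leading terms of \eqref{EL} are
\[
(p-1)U_{xx}+U_{yy}=0,\qquad\quad Y_{xx}+\big(|Y_y|^{p-2}Y_y\big)_y=0 .
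\]
The first equation is adapted to discs. Where $|Y_y|\leq k$, the second is adapted to ellipses with axis ratio $k^{(p-2)/2}$. The proof has to use both geometries.

In Section \ref{s2} we prove that $Du$ is bounded and continuous. Hole filling survives with an exponent smaller than one, and the resulting logarithmic decay of the energy is fast enough for continuity. Logarithmic decay has long been used in planar problems, notably by Frehse \cite{F}.

In Section \ref{s3} we carry out the splitting. The tangential part shows that the direction of maximal stretch is much more regular than $Du$, in the way that the complex gradient of a $p$-harmonic function is controlled by a Beltrami equation \cite{BI}. This allows us to treat the normal part on thin \emph{straight} ellipses.

In Section \ref{s4} we prove \eqref{main}. The alternative between a degenerate and a non-degenerate phase on nested ellipses is modelled on DiBenedetto's intrinsic scaling \cite{D}. Each return from ellipses to discs costs a power of $k$ in the radius. We pay for it by improving $k$ to $k^{1+\gamma}$.

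In Section \ref{s5} we pass to manifolds by freezing coefficients, as in \cite{GG,M}, and exhibit a solution which is singular along an interface.

Throughout, $p>2$ and $N\geq2$. In Sections \ref{s2}--\ref{s4} all constants depend only on $p$ and $N$, and a \emph{solution} is a weak solution of \eqref{EL} in $W^{1,p}_{loc}$. By convexity, solutions are local minimizers. We write $B_r(z)$ for discs, $B_r=B_r(0)$, and
\[
\nu\,:=\,\frac12+\frac1p,\qquad \beta\,:=\,\frac{\nu}{1-\nu}\,=\,\frac{p+2}{p-2}\,>\,1 .
\]

\section{Logarithmic Hole Filling and Continuity of the Gradient.}\label{s2}

\subsection{The Caccioppoli Inequality.}
We begin with some matrix inequalities, obtained by a standard spectral device.

\begin{lemma}\label{alg}
Let $P,P'\in\R^N\ot\R^2$ and $\mu:=\max\{\si_1(P),\si_1(P')\}$. Put $S=P\pw{p-1}$, $V=P\pw{p/2}$, and define $S',V'$ similarly. Then
\begin{align}
(S-S'):(P-P')&\geq c\,|V-V'|^2, & |S-S'|&\leq C\mu^{\frac{p-2}2}|V-V'|,\label{a1}\\
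|P-P'|&\leq C\,|V-V'|^{2/p}, & |V-V'|&\leq C\mu^{\frac{p-2}2}|P-P'|.\label{a2}
\end{align}
If $\si_2(P),\si_2(P')\geq m>0$, then also
\begin{equation}\label{a3}
|P-P'|\ \leq\ Cm^{-\frac{p-2}2}|V-V'| .
\end{equation}
\end{lemma}

\begin{proof}
The symmetric matrix $\hat P=\left(\begin{smallmatrix}0&P\\P^\top&0\end{smallmatrix}\right)$ has the eigenvalues $\pm\si_1,\pm\si_2$, the remaining ones being zero. For $f_s(t):=|t|^{s-1}t$ we have $f_s(\hat P)=\widehat{P\pw{s}}$. Let $(\lambda_i,\xi_i)$ and $(\lambda'_j,\xi'_j)$ be orthonormal eigenpairs of $\hat P$ and $\hat P'$. Then
\begin{multline*}
\big(f_s(\hat P)-f_s(\hat P')\big):\big(f_t(\hat P)-f_t(\hat P')\big)\\
=\sum_{i,j}(\xi_i\cdot\xi'_j)^2\big(f_s(\lambda_i)-f_s(\lambda'_j)\big)\big(f_t(\lambda_i)-f_t(\lambda'_j)\big).
\end{multline*}
The weights are non-negative and sum to $N+2$. Hence each inequality follows from its version for real numbers. For the first one in \eqref{a2} we also use Jensen's inequality. For \eqref{a3} we note that each pair $(\lambda_i,\lambda_j')$ is either $(0,0)$ or has an entry of modulus at least $m$.
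\end{proof}

The first assertion of the next lemma is the flat case of the regularity theorem of \cite{DU}.

\begin{lemma}\label{cacc}
If $u$ is a solution, then $V\in W^{1,2}_{loc}$ and
\begin{equation}\label{c0}
\int_{B_{r/2}}|DV|^2\ \leq\ C\fint_{B_r}|V|^2,\qquad |DS|\ \leq\ C|V|^{1-2/p}|DV| .
\end{equation}
For every constant matrix $P_0$ and every compactly supported Lipschitz function $\eta\geq0$,
\begin{equation}\label{c1}
\int\eta\,|DV|^2\ \leq\ C\int|Du-P_0|\sum_{l=1}^2\big|(\p_lS)\,D\eta\big| .
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta_h$ be the difference quotient in the $l$-th coordinate, and let $\zeta$ be the $l$-th column of $P_0$. We test $\Div\delta_hS=0$ with $\eta(\delta_hu-\zeta)$. By \eqref{a1},
\begin{equation}\label{c2}
c\int\eta\,|\delta_hV|^2\ \leq\ \int|\delta_hu-\zeta|\,\big|(\delta_hS)\,D\eta\big| .
\end{equation}
Take $\zeta=0$ and let $\eta$ be the square of a standard cutoff. The second inequality in \eqref{a1}, with the inequalities of Young and H\"older, gives the first estimate in \eqref{c0}. The second follows from \eqref{a1}. By Sobolev's embedding, $Du\in L^s_{loc}$ for all $s<\infty$, and so $S\in W^{1,s}_{loc}$ for all $s<2$. We may therefore let $h\to0$ in \eqref{c2}, which gives \eqref{c1}.
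\end{proof}

\subsection{Two Decay Lemmas.}

\begin{lemma}\label{seq}
Let $E_0\geq E_1\geq\dots\geq0$ and $\De_j:=E_j-E_{j+1}$. Let $\La,\Xi\geq0$ and $J\leq\infty$. Suppose that
\begin{equation}\label{rec}
E_{j+1}\ \leq\ C_0\Big(\De_j+\La^{1-\nu}\De_j^{\nu}+\Xi\,(1+j)^{-\beta}\Big),\qquad 0\leq j<J .
\end{equation}
Then there are $\vartheta\in(0,1)$ and $C$, depending only on $C_0$ and $p$, such that
\[
E_{i+j}\ \leq\ C\big(\vartheta^iE_0+\La+\Xi\big)(1+j)^{-\beta},\qquad i,j\geq0,\ \ i+j\leq J .
\]
\end{lemma}

\begin{proof}
Since $\La^{1-\nu}\De_j^\nu\leq\La+\De_j$, we have $E_{j+1}\leq\vartheta E_j+\La+\Xi$ with $\vartheta=2C_0/(1+2C_0)$. Hence $E_i\leq\vartheta^iE_0+C(\La+\Xi)$. The shifted sequence $(E_{i+j})_j$ again satisfies \eqref{rec}, so it suffices to treat $i=0$. By homogeneity, let $E_0+\La+\Xi=1$.

We prove $E_j\leq A(1+j)^{-\beta}$ by induction. This holds for $j\leq j_1$ if $A\geq(1+j_1)^\beta$. Let $j>j_1\geq1$. The inductive bound at $\lfloor j/2\rfloor$ yields an index $l$ with $\lfloor j/2\rfloor\leq l<j$ and $\De_l\leq CA(1+j)^{-\beta-1}$. Since $(\beta+1)\nu=\beta$, \eqref{rec} gives
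\[
E_j\ \leq\ E_{l+1}\ \leq\ C\Big(\frac A{1+j_1}+A^\nu+1\Big)(1+j)^{-\beta}.
\]
We conclude by choosing first $j_1$ and then $A$ large.
\end{proof}

For $f\in W^{1,2}(B_{2r})$ we define
\[
[f]_r\ :=\ \sup\Big\{(1+j)^\beta\int_{B_{2^{-j}r}(z)}|Df|^2\ :\ z\in B_r,\ j=0,1,2,\dots\Big\}.
\]
This quantity is quadratic in $f$ and non-decreasing in $r$.

\begin{lemma}\label{dini}
If $[f]_r<\infty$, then $f$ is continuous on $B_r$ and
\[
\osc_{B_{2^{-j}r}}f\ \leq\ C\,[f]_r^{1/2}(1+j)^{\frac{1-\beta}2},\qquad j\geq0 .
\]
\end{lemma}

\begin{proof}
Fix $z\in B_r$. Let $E_l$ be the Dirichlet integral of $f$ over $B_{2^{-l}r}(z)$, and let $f_l$ be its mean over the annulus $B_{2^{-l}r}(z)\setminus B_{2^{-l-1}r}(z)$. The inequalities of Poincar\'e and Cauchy--Schwarz give
\begin{equation}\label{blocks}
|f_{l+1}-f_l|\leq C(\De_l+\De_{l+1})^{1/2},\qquad \sum_{n\leq l<2n}\De_l^{1/2}\leq(nE_n)^{1/2}.
\end{equation}
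We sum over dyadic blocks, using $\beta>1$. If $z$ is a Lebesgue point, it follows that $f(z)$ differs from the mean of $f$ over $B_{2^{-j}r}(z)$ by at most $C[f]_r^{1/2}(1+j)^{(1-\beta)/2}$. By Poincar\'e's inequality, the same bound holds for the difference of two such means whose centres are at distance at most $2^{-j}r$. Both assertions follow.
\end{proof}

\subsection{Solutions are $C^1$.}

\begin{theorem}\label{thC1}
If $u$ is a solution in $B_4$, then $V$ and $Du$ are continuous, and
\[
\sup_{B_1}|V|^2\,+\,[V]_1\ \leq\ C\fint_{B_4}|V|^2 .
\]
\end{theorem}

\begin{proof}
We normalize the mean on the right to be $1$. Fix $z\in B_1$. Let $E_j$ be the Dirichlet integral of $V$ over $B_{2^{-j}}(z)$, let $R_j:=B_{2^{-j}}(z)\setminus B_{2^{-j-1}}(z)$, and let $V_j$ be the mean of $V$ over $R_j$. By \eqref{c0}, $E_0+|V_0|\leq C$.

We apply \eqref{c1} with $P_0=V_j\pw{2/p}$ and a cutoff whose gradient is supported in $\overline{R_j}$. By \eqref{a2}, \eqref{c0} and Poincar\'e's inequality,
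\begin{align*}
E_{j+1}\ &\leq\ C\De_j^{1/2}\Big(\fint_{R_j}|V-V_j|^{4/p}|V|^{2-4/p}\Big)^{1/2}\\
&\leq\ C\De_j+C|V_j|^{2(1-\nu)}\De_j^\nu .
\end{align*}
Fix $J<\infty$ and put $m:=\max_{j\leq J}|V_j|$. Lemma \ref{seq} gives $E_j\leq C(1+m^2)(1+j)^{-\beta}$ for $j\leq J$. We now use \eqref{blocks}, treating the indices below and above a number $n\geq1$ separately:
\[
m\ \leq\ |V_0|+C\sum_{l\leq J}\De_l^{1/2}\ \leq\ C\sqrt n+C(1+m)\,n^{\frac{1-\beta}2}.
\]
For a large fixed $n$ the last occurrence of $m$ can be absorbed. Thus $m\leq C$ independently of $J$. It follows that $|V|\leq C$ at the Lebesgue points in $B_1$, and that $E_j\leq C(1+j)^{-\beta}$ for all $j$. Continuity follows from Lemma \ref{dini} and \eqref{a2}, after translating and rescaling.
\end{proof}

\section{The Tangential and the Normal System Near an Interface.}\label{s3}

In this section $u$ is a solution in $B_4$ such that
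\begin{equation}\label{stand}
\tfrac12\leq\si_1\leq1,\qquad \si_2\leq k_*\qquad\text{on }B_4 .
\end{equation}
The number $k_*\leq1/4$ will be fixed in Section \ref{s4}, and the constants do not depend on it. By Theorem \ref{thC1}, $[V]_1\leq C$.

The direction of maximal stretch is a continuous field $e_1=(\cos\theta,\sin\theta)$. We rotate the coordinates $(x,y)$ so that $\theta(0)=0$, and set
\[
e_2:=(-\sin\theta,\cos\theta),\quad a:=Du\,e_1,\quad b:=Du\,e_2,\quad W:=Ve_2=|b|^{\frac{p-2}2}b .
\]
Then $|a|=\si_1$, $|b|=\si_2$ and
\begin{equation}\label{frame}
Du=a\ot e_1+b\ot e_2,\qquad S=|a|^{p-2}a\ot e_1+|W|^{1-2/p}W\ot e_2 .
\end{equation}
We also need the complex function $\phi:=(\si_1^p-\si_2^p)e^{2i\theta}$. It represents the trace-free part of $V^\top V$, so it is a quadratic function of $V$. By \eqref{stand} it is bounded away from zero. Since $a=\si_1^{1-p/2}Ve_1$, we obtain
\begin{equation}\label{basic}
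|D\theta|\leq C|D\phi|\leq C|DV|,\qquad |Da|+|DW|\leq C|DV| .
\end{equation}

\subsection{The Tangential System is a Beltrami Equation.}

\begin{lemma}\label{tang}
There is $K_1$ such that if $r\leq1$ and $|b|\leq k\leq k_*$ on $B_{2r}$, then
\[
[\theta]_{k^{K_1}r}\ \leq\ Ck^p\,[V]_r .
\]
\end{lemma}

\begin{proof}
Since $u$ is a local minimizer, variations of the independent variables give
\[
\Div\Big(V^\top V-\frac1pF(Du)\,I\Big)\,=\,0 .
\]
This is the weak form of the tangential system $Du^\top\Div S=0$. Put $\kappa:=1-2/p$ and note that $F(Du)=|\phi|+2\si_2^p$. In complex notation the identity reads
\[
\phi_z\,=\,-\kappa\,\big(|\phi|+2\si_2^p\big)_{\bar z}.
\]
We have $\big||\phi|_{\bar z}\big|\leq\frac12(|\phi_z|+|\phi_{\bar z}|)$ and $|D\si_2^p|=\big|D|W|^2\big|\leq Ck^{p/2}|DV|$. Hence
\[
|\phi_z|\ \leq\ \frac{\kappa}{2-\kappa}\,|\phi_{\bar z}|+Ck^{p/2}|DV| .
\]
As $\kappa<1$ and $\det D\phi=|\phi_z|^2-|\phi_{\bar z}|^2$, it follows that
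\[
|D\phi|^2\ \leq\ -C\det D\phi+Ck^p|DV|^2 .
\]
Fix a point of $B_r$ and let $G_j$ be the Dirichlet integral of $\phi$ over the disc of radius $2^{-j}r$ about it. We multiply by a cutoff, integrate the Jacobian by parts and use Poincar\'e's inequality on the annulus:
\[
G_{j+1}\ \leq\ C(G_j-G_{j+1})+Ck^p[V]_r(1+j)^{-\beta}.
\]
Also $G_0\leq C[V]_r$. We apply Lemma \ref{seq} with $\La=0$ and with the least $i$ for which $\vartheta^i\leq k^p$. This gives $G_{i+j}\leq Ck^p[V]_r(1+j)^{-\beta}$. Since $k\leq1/4$, we have $2^{-i}\geq k^{K_1}$ for a suitable $K_1$. The lemma follows from \eqref{basic}.
\end{proof}

\subsection{Renormalization of the Normal System.}
To a level $k$ of $\si_2$ we attach an axis ratio and an energy:
\[
\e(k)\,:=\,k^{\frac{p-2}2},\qquad \La(k)\,:=\,k^{\frac{p+2}2}.
\]
They satisfy $\e(k)^\nu=\La(k)^{1-\nu}$ and $\e(k)\La(k)=k^p$.

\begin{lemma}\label{norm}
Let $0<k\leq k_*$ and $\e=\e(k)$. Let $Q_j\Subset B_4$, $j\geq0$, be concentric ellipses with horizontal semi-axes $\rho_j=2^{-j}\rho$ and vertical semi-axes $\e\rho_j$. Suppose that $|b|\leq k$ and $|\theta|\leq\e$ on $Q_0$, and that
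\[
\int_{Q_j}|D\theta|^2\ \leq\ \e^2\,\Xi\,(1+j)^{-\beta},\qquad j\geq0 .
\]
Then
\begin{equation}\label{Wx}
|W_x|\ \leq\ C\e\,|DV|\quad\text{a.e.\ on }Q_0,
\end{equation}
and for all $i,j\geq0$,
\begin{equation}\label{ell}
\int_{Q_{i+j}}|DV|^2\ \leq\ C\Big(\vartheta^i\int_{Q_0}|DV|^2+\La(k)+\Xi\Big)(1+j)^{-\beta}.
\end{equation}
If in addition $|b|\geq k/4$ on $Q_0$, the term $\La(k)$ can be omitted.
\end{lemma}

\begin{proof}
We have $DW=0$ a.e.\ on $\{b=0\}$. On the open set $\{b\neq0\}$, \eqref{a3} shows that $Du$ and $b$ are in $W^{1,2}_{loc}$. There $|\p_lW|$ is comparable to $|b|^{(p-2)/2}|\p_lb|$ for each $l$. By \eqref{frame},
\[
u_x=a\cos\theta-b\sin\theta,\qquad u_y=a\sin\theta+b\cos\theta .
\]
The identity $(u_y)_x=(u_x)_y$ and \eqref{basic} give $|b_x\cos\theta+b_y\sin\theta|\leq C|DV|$. Thus $|b_x|\leq C|DV|+C\e|b_y|$. Multiplying by $|b|^{(p-2)/2}\leq\e$, we obtain \eqref{Wx}.

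Let $S^1,S^2$ be the columns of $S$. By \eqref{frame},
\[
S^2=|a|^{p-2}a\sin\theta+|W|^{1-2/p}W\cos\theta .
\]
Since $|\theta|\leq\e$ and $|W|^{1-2/p}\leq\e$, the second column varies less than the first:
\begin{equation}\label{cols}
|DS^1|\leq C|DV|,\qquad |DS^2|\leq C\big(\e|DV|+|D\theta|\big).
\end{equation}
We set
\[
E_j:=\int_{Q_j}\big(|DV|^2+\e^{-2}|D\theta|^2\big),\qquad R_j:=Q_j\setminus Q_{j+1}.
\]
Choose a cutoff $\eta$ for $Q_{j+1}$ in $Q_j$ with $|\eta_x|\leq C/\rho_j$ and $|\eta_y|\leq C/(\e\rho_j)$. The area of $R_j$ is comparable to $\e\rho_j^2$. So \eqref{c1} and \eqref{cols} give, for every constant $P_0$,
\begin{equation}\label{thin}
\int_{Q_{j+1}}|DV|^2\ \leq\ C(\e\De_j)^{1/2}\Big(\fint_{R_j}|Du-P_0|^2\Big)^{1/2}.
\end{equation}

Let bars denote means over $R_j$. After stretching $y$, Poincar\'e's inequality reads
\[
\fint_{R_j}|f-\bar f|^2\ \leq\ C\int_{R_j}\big(\e^{-1}|f_x|^2+\e|f_y|^2\big).
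\]
By \eqref{basic} and \eqref{Wx}, this yields
\[
\fint_{R_j}\big(|a-\bar a|^2+|\theta-\bar\theta|^2\big)\leq\frac C\e\De_j,\qquad \fint_{R_j}|W-\bar W|^2\leq C\e\De_j .
\]
Define $b_0$ by $|b_0|^{(p-2)/2}b_0=\bar W$. Let $P_0$ be the matrix obtained by substituting $\bar a,b_0,\bar\theta$ in the first formula of \eqref{frame}. Then
\[
|Du-P_0|\ \leq\ C\big(|a-\bar a|+|\theta-\bar\theta|+|b-b_0|\big).
\]
Recall that $|W-\bar W|$ is comparable to $(|b|+|b_0|)^{(p-2)/2}|b-b_0|$. In particular $|b-b_0|\leq C|W-\bar W|^{2/p}$. Inserting these bounds in \eqref{thin} and adding the integral of $\e^{-2}|D\theta|^2$, we find
\[
E_{j+1}\ \leq\ C\De_j+C(\e\De_j)^\nu+\Xi\,(1+j)^{-\beta}.
\]
This is \eqref{rec} with $\La=\La(k)$, and Lemma \ref{seq} gives \eqref{ell}.

If $|b|\geq k/4$, we have instead $|b-b_0|\leq C\e^{-1}|W-\bar W|$. The term $(\e\De_j)^\nu$ is then replaced by $\De_j$, and we may take $\La=0$.
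\end{proof}

\section{The Phase Alternative and H\"older Continuity of the Gradient.}\label{s4}

\subsection{Decay of the Energy Near an Interface.}
In this subsection we keep the assumption \eqref{stand}, with $k_*$ sufficiently small. We first pass from discs to ellipses and back.

\begin{lemma}\label{step}
There is $K_2$ such that if $r\leq1$ and $|b|\leq k\leq k_*$ on $B_{2r}$, then
\[
[V]_{k^{K_2}r}\ \leq\ C\La(k)+k\,[V]_r .
\]
If in addition $|b|\geq k/4$ on $B_{2r}$, the term $C\La(k)$ can be omitted.
\end{lemma}

\begin{proof}
Let $r':=k^{K_1}r$ and $\e:=\e(k)$. By Lemma \ref{tang},
\[
[\theta]_{r'}\ \leq\ Ck^p[V]_r\ =\ C\e^2k^2[V]_r .
\]
Since $[V]_r\leq C$ and $\theta(0)=0$, Lemma \ref{dini} gives $|\theta|\leq Ck\e\leq\e$ on $B_{r'}$, provided $k_*$ is small.

Hence Lemma \ref{norm} applies at every centre $z\in B_{r'/2}$, with $\rho=r'/2$ and $\Xi=Ck^2[V]_r$. We take the least $i$ with $\vartheta^i\leq k^2$. The right side of \eqref{ell} is then at most
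\[
C\big(\La(k)+k^2[V]_r\big)(1+j)^{-\beta}.
\]
The ellipse $Q_{i+j}$ contains the concentric disc of radius $2^{-j}\e2^{-i-1}r'$, and $\e2^{-i-1}r'\geq k^{K_2}r$ for a suitable $K_2$. Finally, $Ck^2\leq k$ if $k_*$ is small.
\end{proof}

The next result is the central step. Put $\gamma:=2/(3p-2)$.

\begin{lemma}\label{alt}
There is $K\geq K_2$ with the following property. If $r\leq1$ and $|b|\leq k\leq k_*$ on $B_{2r}$, then $[V]_{k^Kr}\leq Ck$, and on $B_{2k^Kr}$ one of the following holds:
\begin{enumerate}
\item[(A)] $|b|\leq k^{1+\gamma}$;
\item[(B)] $\ell/4\leq|b|\leq\ell$ for some $\ell\in[k^{1+\gamma},k]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Lemma \ref{step} $\lceil(p+2)/2\rceil$ times and then Lemma \ref{tang} once. This produces a radius $r'=k^{K_3}r$ with
\[
[V]_{r'}\leq C\La(k)\leq Ck,\qquad [\theta]_{r'}\leq Ck^p\La(k)=Ck^{\frac{3p}2+1}.
\]
If $k^{1+\gamma}\leq\ell\leq k$, the choice of $\gamma$ gives $\e(\ell)^2\La(\ell)=\ell^{\frac{3p}2-1}\geq k^{\frac{3p}2}$. Thus $[\theta]_{r'}\leq Ck\,\e(\ell)^2\La(\ell)$. For small $k_*$, Lemma \ref{dini} shows that for all these levels $\ell$ at once,
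\begin{equation}\label{tilt}
[\theta]_{r'}\leq\e(\ell)^2\La(\ell),\qquad |\theta|\leq\e(\ell)\ \text{ on }B_{r'} .
\end{equation}

Let $\ell_n:=2^{-n}k$ and $s_n:=2^{-nJ}s_0$, where the constant $J$ is chosen below. Let $Q^n$ be the ellipse centred at $0$ with horizontal semi-axis $s_n$ and vertical semi-axis $\e(\ell_n)s_n$. Consider the statement
\begin{equation}\label{Hn}
|b|\leq\ell_n\ \text{ on }Q^n,\qquad \int_{Q^n}|DV|^2\leq\La(\ell_n).
\end{equation}
Since $[V]_{r'}\leq C\La(k)$, it holds for $n=0$ if $s_0=cr'$ with a small constant $c$.

Suppose that \eqref{Hn} holds and that $\ell:=\ell_n>k^{1+\gamma}$. By \eqref{tilt}, Lemma \ref{norm} applies at level $\ell$ at every centre in $\frac12Q^n$, with $\rho=s_n/2$ and $\Xi=\La(\ell)$. For the corresponding ellipses we obtain
\begin{equation}\label{dec}
\int_{Q_j}|DV|^2\ \leq\ C\La(\ell)(1+j)^{-\beta}.
\end{equation}
We renormalize the normal component by setting
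\[
\widetilde W(x,y)\,:=\,\ell^{-p/2}\,W\big(x,\e(\ell)y\big).
\]
By \eqref{basic} and \eqref{Wx}, the Dirichlet integral of $\widetilde W$ over the disc corresponding to $Q_j$ is at most $C\ell^{-p}\e(\ell)\int_{Q_j}|DV|^2$. As $\e(\ell)\La(\ell)=\ell^p$, \eqref{dec} gives $[\widetilde W]_{s_n/2}\leq C$.

Now $|\widetilde W|^{2/p}$ is $|b|/\ell$ in the stretched coordinates. By Lemma \ref{dini} and \eqref{dec}, we can therefore fix $J=J(p,N)$ so that
\[
\osc_{2^{-J}Q^n}|b|\ \leq\ \frac\ell{12},\qquad \int_{2^{-J}Q^n}|DV|^2\ \leq\ \La(\ell/2).
\]
If $|b(0)|>\ell/3$, then $\ell/4\leq|b|\leq\ell$ on $2^{-J}Q^n$, and we stop. Otherwise $|b|\leq\ell/2$ on $2^{-J}Q^n$. This set contains $Q^{n+1}$, so \eqref{Hn} holds for $n+1$.

If we have not stopped earlier, we stop at the first $n$ with $\ell_n\leq k^{1+\gamma}$. In either case $2^{-n}\geq k^\gamma/2$. Hence the last ellipse has minor semi-axis at least $\e(\ell_n)2^{-(n+1)J}s_0\geq2k^Kr$, for a suitable $K\geq\max\{K_2,K_3\}$. This gives (B) or (A) respectively.
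\end{proof}

The number $k_*$ is now fixed.

\begin{proposition}\label{morrey}
Under \eqref{stand}, we have $\int_{B_\rho}|DV|^2\leq C\rho^\tau$ for all $\rho\leq1$, where $\tau:=\gamma/\big(K(1+\gamma)^2\big)$.
\end{proposition}

\begin{proof}
Let $k_0:=k_*$, $r_0:=1$, $k_{n+1}:=k_n^{1+\gamma}$ and $r_{n+1}:=k_n^Kr_n$. Then
\[
r_n\ =\ (k_n/k_0)^{K/\gamma}\ \geq\ k_n^{K/\gamma}.
\]
The claim is clear for $\rho\geq r_1$. We apply Lemma \ref{alt} to $(k_n,r_n)$ for $n=0,1,\dots$, as long as (A) occurs. At each stage we reach, $[V]_{r_{n+1}}\leq Ck_n$. Since $r_{n+2}\geq k_n^{1/\tau}$, the claim follows for $r_{n+2}\leq\rho\leq r_{n+1}$. If (A) always occurs, we are done.

Suppose that (B) occurs at stage $n$, with $k_{n+1}\leq\ell\leq k_n$. It then holds on all smaller discs. Put $t_m:=\ell^{mK}r_{n+1}$. The last assertion of Lemma \ref{step}, applied $m$ times, gives
\[
[V]_{t_m}\ \leq\ C\ell^mk_n\ \leq\ Ck_n^{m+1}.
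\]
On the other hand,
\[
t_{m+1}\ \geq\ k_{n+1}^{(m+1)K+K/\gamma}\ \geq\ k_n^{(m+1)/\tau}.
\]
So the claim holds for $t_{m+1}\leq\rho\leq t_m$ and every $m\geq0$.
\end{proof}

\subsection{The Regularity Theorem in the Plane.}

\begin{theorem}\label{thF}
There are $\alpha\in(0,1)$ and $C$, depending only on $p$ and $N$, such that every solution $u:B_r\subseteq\R^2\to\R^N$ of \eqref{EL} in $W^{1,p}(B_r)$ satisfies \eqref{main}.
\end{theorem}

\begin{proof}
We claim that for some $\tau'>0$,
\begin{equation}\label{claim}
\si_1\leq1\text{ on }B_4\quad\Longrightarrow\quad\int_{B_\rho}|DV|^2\leq C\rho^{\tau'}\ \text{ for }\rho\leq1 .
\end{equation}
By Theorem \ref{thC1}, Lemma \ref{dini} and \eqref{a2}, there is a constant $\rho_*\in(0,1/4)$ such that the oscillation of $Du$ on $B_{4\rho_*}$ is at most $k_*/4$. There are three cases.

\smallskip
(i) \emph{$\si_1(0)>3/5$ and $\si_2(0)<k_*/2$.} After rescaling $B_{4\rho_*}$ to $B_4$, \eqref{stand} holds and Proposition \ref{morrey} applies.

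(ii) \emph{$\si_1(0)>3/5$ and $\si_2(0)\geq k_*/2$.} Then $\si_2\geq k_*/4$ on $B_{4\rho_*}$, so $|D^2u|\leq C|DV|$ there by \eqref{a3}. We use \eqref{c1} with $P_0$ the mean of $Du$ on a dyadic annulus. This gives $E_{j+1}\leq C\De_j$ for the Dirichlet integrals of $V$, and hence decay by a power of $\rho$.

(iii) \emph{$\si_1(0)\leq3/5$.} Then $\si_1\leq3/4$ on $B_{4\rho_*}$. We start again with the solution $\frac4{3\rho_*}u(\rho_*\,\cdot)$.

\smallskip
If (iii) occurs $n$ times in succession, \eqref{c0} gives $\int_{B_{\rho_*^n}}|DV|^2\leq C(3/4)^{np}$. If (i) or (ii) occurs next, the decay on smaller discs carries the same factor $(3/4)^{np}$. This proves \eqref{claim}.

The bound for $\sup|Du|$ in \eqref{main} follows from Theorem \ref{thC1} by covering. We apply \eqref{claim}, suitably rescaled, about every point. Morrey's Dirichlet growth theorem \cite[Ch.~III]{G} shows that $V\in C^{0,\tau'/2}$ with the scale invariant bound. By \eqref{a2}, \eqref{main} holds with $\alpha=\tau'/p$.
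\end{proof}

The exponents below $2$ follow by duality.

\begin{corollary}
For every $1<q<\infty$, local minimizers $u:\Om\subseteq\R^2\to\R^N$ of $\int(\si_1^q+\si_2^q)$ are locally $C^{1,\alpha}$ for some $\alpha=\alpha(q,N)>0$.
\end{corollary}

\begin{proof}
Only $q<2$ remains, since $q=2$ is the harmonic case. Let $p:=q/(q-1)$ and let $R$ be the rotation by $\pi/2$. The matrix field $Du\pw{q-1}$ is divergence free, so locally it equals $Dv\,R$ with $v\in W^{1,p}$. Then $Dv\pw{p-1}=Du\,R^{-1}$ is divergence free as well, and Theorem \ref{thF} applies to $v$. By Lemma \ref{alg}, $Du=Dv\pw{p-1}R$ is H\"older continuous.
\end{proof}

\section{Maps into Manifolds and Singular Folds.}\label{s5}

\subsection{The Regularity Theorem on Surfaces.}
As $p>2$, maps in $W^{1,p}_{loc}(M,X)$ are continuous. We call such a map a local minimizer if it minimizes $J_p$ among modifications on a small disc whose values remain in a small coordinate ball of $X$. This includes the minimizers in a homotopy class considered in \cite{DU}.

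\begin{theorem}\label{thM}
Let $M$ be a smooth Riemannian surface, $X$ a smooth Riemannian manifold of dimension $N\geq2$, and $p>2$. Then every local minimizer of $J_p$ is of class $C^{1,\alpha}$ in the interior of $M$, for some $\alpha=\alpha(p,N)>0$. It is $C^\infty$ on the open set where $Du$ has rank two.
\end{theorem}

\begin{proof}
We use isothermal coordinates on $M$ and a coordinate ball in $X$. The constants may now depend on the charts and on $u$. The integrand has the form $\omega(z)F\big(h(u)^{1/2}Du\big)$, where the function $\omega$ and the matrix $h$ are smooth and positive. Put $\delta:=1-2/p$, so that $u\in C^{0,\delta}$.

Fix a centre $z_0$. After a linear change in the target we may assume $h(u(z_0))=I$. For small $r$, let $v$ minimize $\int_{B_r(z_0)}F(Dv)$ with $v=u$ on the boundary. The projection onto a convex set does not increase singular values, and $v$ is unique by strict convexity. Hence $v$ takes values in the convex hull of $u(\p B_r(z_0))$. In particular $v$ is an admissible competitor, and $|v-u(z_0)|\leq Cr^\delta$. The minimality of $u$ gives
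\[
\int_{B_r(z_0)}F(Du)\ \leq\ (1+Cr^\delta)\int_{B_r(z_0)}F(Dv).
\]
Integrating \eqref{a1} along a segment and using \eqref{a2}, we have
\[
F(P)-F(P')-F_P(P'):(P-P')\ \geq\ c\,|P-P'|^p .
\]
Since $v$ solves \eqref{EL} and has no more flat energy than $u$, we conclude that
\begin{equation}\label{comp}
\int_{B_r(z_0)}|Du-Dv|^p\ \leq\ Cr^\delta\int_{B_r(z_0)}|Du|^p .
\end{equation}

The supremum bound in \eqref{main} and \eqref{comp} yield, for $\rho\leq r/2$,
\[
\int_{B_\rho(z_0)}|Du|^p\ \leq\ C\Big(\frac{\rho^2}{r^2}+r^\delta\Big)\int_{B_r(z_0)}|Du|^p .
\]
By the standard iteration lemma \cite[Ch.~III, Lemma 2.1]{G}, $\fint_{B_r(z_0)}|Du|^p\leq C_sr^{-s}$ for every $s>0$, locally uniformly in $z_0$. Let $\alpha_0$ be the exponent of Theorem \ref{thF}. The H\"older bound in \eqref{main} and \eqref{comp} now give
\[
\fint_{B_\rho(z_0)}|Du-Dv(z_0)|^p\ \leq\ C_s\Big(\Big(\frac\rho r\Big)^{\alpha_0p}+\frac{r^{2+\delta}}{\rho^2}\Big)r^{-s}.
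\]
We take $\rho=r^{1+\delta/4}$ and $s$ small. The right side is then bounded by a positive power of $\rho$, with exponent depending only on $p$ and $N$. Campanato's theorem \cite[Ch.~III]{G} shows that $Du$ is H\"older continuous.

On matrices of rank two, $F$ is smooth and $F_{PP}$ is positive definite, by \eqref{a1} and \eqref{a3}. The last assertion therefore follows from Schauder theory.
\end{proof}

\subsection{A Solution Which is Singular Along an Interface.}

\begin{example}\label{fold}
Write the metric of the hyperbolic plane as $\cosh^2\!s\,dt^2+ds^2$. Consider the map $u(x,y):=(t,s)=(x,\psi(y))$ on a Euclidean strip. Its singular values are $\cosh\psi$ and $|\psi'|$, and the Euler--Lagrange system of $J_p$ reduces to
\[
\big(|\psi'|^{p-2}\psi'\big)'\,=\,\cosh^{p-1}\!\psi\,\sinh\psi .
\]
Take a local solution with $\psi(0)=1$ and $\psi'(0)=0$. The target is negatively curved, so the critical point $u$ is a local minimizer \cite[Section 2]{DU}. As $y\to0$, $\psi'(y)$ is asymptotic to a positive multiple of $\mathrm{sgn}(y)|y|^{1/(p-1)}$. Thus $u$ folds along the interface $\{y=0\}$, and it is not $C^{1,\alpha}$ there for any $\alpha>1/(p-1)$.
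\end{example}

\begin{remark}
Example \ref{fold} shows that the smoothness in Theorem \ref{thM} does not extend across interfaces, and that the exponent must tend to zero as $p\to\infty$. We do not determine the optimal exponent. The restriction to two-dimensional domains is essential to our proof, both in Lemma \ref{dini} and in the Beltrami equation of Lemma \ref{tang}.
\end{remark}

\end{document}
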